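\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\allowdisplaybreaks
\numberwithin{equation}{subsection}

\newtheorem{propo}{Proposition}[section]
\newtheorem{corol}[propo]{Corollary}
\newtheorem{theor}[propo]{Theorem}
\newtheorem{lemma}[propo]{Lemma}

\newcommand{\Int}{\operatorname{Int}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cl}[1]{\langle #1\rangle}

\begin{document}

\title[Reconnections of loops in quasi-surfaces]{Reconnections of loops and the quasi-Lie bialgebra of a quasi-surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Turaev's theorem that loops in a quasi-surface form a quasi-Lie bialgebra. The three defining identities are special cases of one formula, which describes the effect of reconnecting a family of loops twice.
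\end{abstract}

\maketitle

\section{Introduction}

Free homotopy classes of loops in an oriented surface span a module with two classical operations. The Lie bracket of W.~Goldman \cite{Go} joins two loops at their intersections, and the Lie cobracket of V.~Turaev \cite{Tu1} splits a loop at its self-intersections. Both operations extend to quasi-surfaces, which are built by attaching a surface to an arbitrary space along boundary segments, see \cite{Tu2}, \cite{Tu3}. The Jacobi, co-Jacobi, and cocycle identities may then fail. The main theorem of \cite{Tu4} expresses the three defects through the crossings of loops with certain segments, called gates, and so produces a quasi-Lie bialgebra. The part concerning the Jacobi identity goes back to \cite{Tu2}. Here we give a short self-contained proof of the whole theorem.

The proof in \cite{Tu4}, the only one known to us, first removes all intersections of loops by a homotopy. It then makes three separate computations, with cases determined by the order and the signs of the gate crossings. We need no such homotopy and make one computation. If a family of loops is written as a wedge product, then the bracket and the cobracket become the same operation: cut the family at two points and reconnect it. Each defect is obtained by doing this twice. Two reconnections at four distinct points anticommute and drop out. Two reconnections with one common point give a result that depends only on a cyclic order of the three points involved, and the three ways to obtain this result have coefficients $1,-1,1$. This leads to Proposition~\ref{key}, whose cases of three, one, and two loops are the three identities. It also computes the defect of involutivity, a question raised in \cite[Section~4.4]{Tu4}.

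Several ingredients come from earlier work. We follow \cite{Tu4} in summing over pairs of chords and in pushing the connecting paths out of the surface. Encoding a bracket and a cobracket by one odd operator on an exterior algebra is a standard device. The closest use of it is by A.~Alekseev, F.~Naef, J.~Pulmann, and P.~\v Severa \cite{ANPS}, who relate the Goldman--Turaev bialgebra to a quasi-BV operator on moduli spaces of flat connections. Proposition~\ref{key} is an analogue, for the loops themselves, of the formula for the square of such an operator. The cancellation of disjoint reconnections underlies the classical case, see \cite{Go}, \cite{Tu1}, \cite{Ch} and, in the language of ribbon graphs, \cite{MW}. The three-term sum of signs is familiar from the Fock--Rosly and quasi-Poisson brackets, see \cite{FR}, \cite{AKM}. No theorem of these papers is used below.

We recall the algebraic notions in Section~\ref{alg}, and we define the operations on loops and state the theorem in Section~\ref{top}. Section~\ref{rec} contains two lemmas on reconnections, and Section~\ref{proof} contains the proof of the theorem.

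\section{Quasi-Lie bialgebras}\label{alg}

\subsection{Definitions}
Modules and tensor products are taken over a commutative ring~$R$. Given a module~$M$, define endomorphisms $P,\overline P$ of $M^{\otimes 2}$ and $Q,E$ of $M^{\otimes 3}$ by
\begin{gather*}
P(x\otimes y)=y\otimes x,\qquad \overline P=\id-P,\\
Q(x\otimes y\otimes z)=y\otimes z\otimes x,\qquad E(x\otimes y\otimes z)=x\otimes y\otimes z-z\otimes y\otimes x,
\end{gather*}
and put $C=\id+Q+Q^2$. Let $[-,-]$ be a skew-symmetric bilinear bracket in~$M$, and let $\nu:M\to M^{\otimes 2}$ be a linear map with $P\nu=-\nu$. The \emph{Jacobiator}, the \emph{co-Jacobiator}, and the \emph{coboundary} are defined by
\begin{align*}
J(x,y,z)&=[[x,y],z]+[[y,z],x]+[[z,x],y],\\
j_\nu&=C\circ(\nu\otimes\id)\circ\nu,\\
\partial\nu(x\otimes y)&=\nu([x,y])-\ad_x\nu(y)+\ad_y\nu(x),
\end{align*}
where $\ad_z(x\otimes y)=[z,x]\otimes y+x\otimes[z,y]$.

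The following notions are due to Turaev \cite{Tu4}. The bracket and a cyclically symmetric trilinear map $\mu:M^3\to M$ make $M$ a \emph{quasi-Lie algebra} if
$$J(x,y,z)=\mu(x,y,z)-\mu(z,y,x)$$
for all $x,y,z$. The map $\nu$ and a linear map $\gamma:M\to M^{\otimes 3}$ with $Q\gamma=\gamma$ make $M$ a \emph{quasi-Lie coalgebra} if $j_\nu=E\gamma$. For an endomorphism $\xi$ of $M^{\otimes 2}$, put $\delta(\xi)=\overline P\xi\overline P$. A \emph{quasi-Lie bialgebra} carries both structures together with an endomorphism $\xi$ such that $P\xi=\xi P$ and $\partial\nu=\delta(\xi)$.

\subsection{Wedge products}
We write $x_1\wedge\dots\wedge x_m$ for the alternating tensor $\sum_\sigma\operatorname{sgn}(\sigma)\,x_{\sigma(1)}\otimes\dots\otimes x_{\sigma(m)}$. Then $x\wedge y=\overline P(x\otimes y)$ and
\begin{equation}\label{wedge}
x\wedge y\wedge z=C\big((x\wedge y)\otimes z\big)=EC(x\otimes y\otimes z).
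\end{equation}

\section{Quasi-surfaces and the main theorem}\label{top}

\subsection{Quasi-surfaces}
Let $\Sigma$ be a smooth oriented surface, and let $\alpha\subset\partial\Sigma$ be a non-empty finite union of disjoint closed segments. A \emph{quasi-surface} is a path-connected space~$X$ formed by attaching $\Sigma$ to a topological space by a continuous map defined on~$\alpha$. Choose a collar $\alpha\times[-1,1]\subset\Sigma$ of $\alpha=\alpha\times\{-1\}$, and put
$$\Sigma'=\Sigma\setminus(\alpha\times[-1,0))\subset X.$$
The \emph{gates} are the components of $\alpha\times\{0\}\subset\partial\Sigma'$. We orient each gate so that its direction, followed by a vector pointing into $\Sigma'$, is a positive basis. This orders the points of the gate. For distinct points $p,q$ of a gate, put $\theta(p,q)=1$ if $q<p$ and $\theta(p,q)=-1$ if $p<q$.

From now on, $M$ is the free module on the set of free homotopy classes of loops in~$X$. The class of a loop $a$ is denoted $\cl a$, and $e$ is the class of contractible loops. Put $\cl a_0=\cl a$ if $\cl a\ne e$, and $\cl a_0=0$ otherwise.

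\subsection{Sites and chords}
A finite family of loops is \emph{generic} if near $\Sigma'$ it is a smooth immersion, it meets $\partial\Sigma'$ transversely and only at interior points of the gates, and its only multiple points in $\Sigma'$ are transversal double points in $\Int(\Sigma')$. A small deformation makes any family generic.

By a point of a loop we mean a point of its parametrizing circle. A \emph{site} of a generic family is a point mapped to a gate or to a double point in~$\Sigma'$. A site $p$ on a gate has a sign: $\eps_p=1$ if the loop enters $\Sigma'$ at~$p$, and $\eps_p=-1$ if it exits. A \emph{chord} is an unordered pair $\{p,q\}$ of distinct sites mapped to the same gate or to the same double point. For a chord on a gate, put
$$w(p,q)=\theta(p,q)\,\eps_p\eps_q.$$
For a chord at a double point, put $w(p,q)=2$ if the tangent vectors at $p,q$, in this order, form a positive basis, and $w(p,q)=-2$ otherwise. In both cases the \emph{weight} $w$ satisfies $w(q,p)=-w(p,q)$.

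Choose disjoint \emph{zones}: a thin rectangle around each gate and a small disc around each double point in~$\Sigma'$. We multiply paths, and close them up into loops, by inserting connecting paths within the zones. Up to homotopy these connecting paths are unique. For distinct points $p,q$ of a loop~$a$, let $a_p$ be the loop $a$ started at~$p$, and let $a_{pq}$ be the arc of $a$ from $p$ to~$q$. If $p,q$ lie in one zone, then $a_{pq}$ is also viewed as a loop.

\subsection{The operations}
For generic families of loops representing the arguments, set
\begin{align}
[\cl a,\cl b]&=\sum_{p\in a,\,q\in b}w(p,q)\,\cl{a_pb_q},\label{br}\\
\nu(\cl a)&=\sum_{\{p,q\}\subset a}w(p,q)\,\cl{a_{pq}}_0\wedge\cl{a_{qp}}_0,\label{cobr}\\
\mu(\cl a,\cl b,\cl c)&=\sum_{p\in a,\,q\in b,\,t\in c}\eps_p\eps_q\eps_t\,\cl{a_pb_qc_t},\label{mu}\\
\gamma(\cl a)&=\sum_{p,q,t\in a}\eps_p\eps_q\eps_t\,\cl{a_{pq}}_0\otimes\cl{a_{qt}}_0\otimes\cl{a_{tp}}_0,\label{gamma}\\
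\zeta(\cl a\otimes\cl b)&=\sum_{p\in a,\,t\in b}\eps_t\,\cl a_0\otimes\cl b_0\label{zeta}\\
&\qquad+2\sum_{p,q\in a,\,t\in b}\eps_p\eps_q\eps_t\,\cl{a_{pq}}_0\otimes\cl{a_{qp}b_t}_0.\notag
\end{align}
In the first two formulas, $\{p,q\}$ runs over chords. In the other three, the sums run over ordered tuples of distinct sites lying on a common gate. In \eqref{gamma} we also require that $a$ traverse $p,q,t$ in this cyclic order.

Formulas \eqref{br} and \eqref{cobr} are the definitions of $[-,-]_X$ and $\nu_X$ in \cite[Section~4]{Tu4}, written out for our orientation of the gates. The maps $\mu,\gamma,\zeta$ are the total gate 3-bracket, 3-cobracket, and bi-endomorphism of that paper. For completeness, we check that they are well defined.

\begin{lemma}
The right-hand sides of \eqref{br}--\eqref{zeta} depend only on the free homotopy classes of the loops.
\end{lemma}

\begin{proof}
Put a homotopy between generic families in general position near~$\Sigma'$. It then consists of deformations through generic families, which change nothing, and of the following moves and their inverses (cf.\ \cite[Section~2.3]{Tu3}). Moves (a) and (b) can affect only \eqref{br} and \eqref{cobr}.

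(a) A Reidemeister move in $\Int(\Sigma')$. The first move creates a chord cutting off a contractible loop. The second creates two chords with opposite contributions. The third preserves all contributions.

(b) A double point leaves $\Sigma'$ through a gate. Its chord disappears, and two neighboring sites $p,q$ on the gate change places. The disappearing chord and $\{p,q\}$ produce the same loops, so we compare the weights, taking the branch through $p$ first. If both branches enter $\Sigma'$ and $q<p$, then the weights before the move are $-2$ and $1$, and the weight after the move is $-1$. Reversing a branch changes the signs of all three numbers.

(c) A branch is pushed across a gate. This creates two neighboring sites $u,v$ of opposite signs, and the arc from $u$ to $v$ closes up into a contractible loop. New terms involving just one of $u,v$ cancel in pairs, and new terms involving both vanish because of this contractible loop. The only exceptions occur in \eqref{zeta} when $u,v\in a$. There the first sum gains $2\sum_t\eps_t\cl a_0\otimes\cl b_0$, where $t$ runs over the sites of $b$ on this gate, and the terms with $(p,q)=(v,u)$ contribute the opposite amount.
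\end{proof}

We extend the five operations linearly. Clearly, $[-,-]$ and $\nu$ are skew-symmetric, while $\mu$ and $\gamma$ are cyclically symmetric. The class $e$ is represented by a small circle without sites, so each operation vanishes when one of its arguments is~$e$. In particular, they induce operations on $M_\circ=M/Re$, which we mark with the subscript~$\circ$.

\subsection{The main theorem}
The next two statements are Theorems 4.2, 4.4, 4.5 and Corollary~4.6 of \cite{Tu4}. Put $N=Re\otimes M+M\otimes Re$.

\begin{theor}\label{main}
For any quasi-surface $X$ and any commutative ring $R$,
\begin{enumerate}
\item[(i)] $(M,[-,-],\mu)$ is a quasi-Lie algebra;
\item[(ii)] $(M,\nu,\gamma)$ is a quasi-Lie coalgebra;
\item[(iii)] $\delta(\zeta)=2\,\partial\nu$ modulo $N$.
\end{enumerate}
\end{theor}

\begin{corol}
If $1/2\in R$, then the maps $[-,-]_\circ$, $\mu_\circ$, $\nu_\circ$, $\gamma_\circ$, and $\xi=\frac14(\zeta_\circ+P\zeta_\circ P)$ make $M_\circ$ a quasi-Lie bialgebra.
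\end{corol}

Indeed, $\xi$ commutes with $P$, and the equalities $P\overline P=\overline PP=-\overline P$ give $\delta(\xi)=\frac12\delta(\zeta_\circ)=\partial\nu_\circ$.

\section{Reconnections}\label{rec}

\subsection{Conventions}
We write a family of loops as a formal product $F=a_1\wedge\dots\wedge a_n$. A family may carry a sign, and permuting its loops multiplies it by the sign of the permutation. Put
$$\cl F=\cl{a_1}\ \text{ if } n=1,\qquad \cl F=\cl{a_1}_0\wedge\dots\wedge\cl{a_n}_0\ \text{ if } n\ge2,$$
and $\cl{-F}=-\cl F$.

Let $p,q$ be distinct points of $F$ lying in one zone. To \emph{reconnect} $F$ at $p,q$ is to cut it at these points and rejoin the ends so that the arc arriving at either point continues along the arc leaving the other. The result is denoted $F_{pq}$. Its sign is fixed by moving the loops concerned to the front and setting
\begin{equation}\label{rule}
\begin{aligned}
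(a\wedge b\wedge G)_{pq}&=a_pb_q\wedge G&&\text{if } p\in a,\ q\in b,\\
(a\wedge G)_{pq}&=a_{pq}\wedge a_{qp}\wedge G&&\text{if } p,q\in a.
\end{aligned}
\end{equation}
Here $G$ stands for the remaining loops, if any. In both cases, $F_{qp}=-F_{pq}$.

All points of $F$ other than $p,q$ remain points of $F_{pq}$. So we can reconnect again at a pair $r,s$ of such points lying in one zone. The result is denoted $F_{pq,rs}$ and is considered up to homotopy of its loops. We say that two pairs of points \emph{connect} $F$ if the parametrizing circles of $F$ form a connected space once the points of each pair are joined by a segment. Then $F$ has at most three loops.

\subsection{Four points}
Disjoint reconnections anticommute.

\begin{lemma}\label{four}
If $p,q,r,s$ are distinct and the pairs $\{p,q\}$, $\{r,s\}$ connect $F$, then $F_{pq,rs}=-F_{rs,pq}$.
\end{lemma}

\begin{proof}
Both families consist of the same loops, so only the sign is in question. The claim is unaffected by reordering the loops, exchanging the pairs, or exchanging the points of a pair. This leaves five positions.

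1. $F=a\wedge b\wedge c$ with $p\in a$, $q,r\in b$, $s\in c$. The result is one loop. Its sign is $+$ for $F_{pq}=a_pb_q\wedge c$ and $-$ for $F_{rs}=-a\wedge b_rc_s$.

2. $F=a$ with cyclic order $p,r,q,s$. The result is one loop. Its sign is $+$ for $F_{pq}=a_{pq}\wedge a_{qp}$, where $r\in a_{pq}$, and $-$ for $F_{rs}=-a_{sr}\wedge a_{rs}$, where $p\in a_{sr}$.

3. $F=a\wedge b$ with $p,r,q\in a$ in this cyclic order and $s\in b$. Put $g=(a_{pq})_rb_s$. Since $F_{pq}=-a_{pq}\wedge b\wedge a_{qp}$, we have $F_{pq,rs}=-g\wedge a_{qp}$. Since $F_{rs}=a_rb_s$, we have $F_{rs,pq}=g\wedge a_{qp}$.

4. $F=a\wedge b$ with $p,r\in a$ and $q,s\in b$. Here $F_{pq,rs}=a_{rp}b_{qs}\wedge a_{pr}b_{sq}$. Exchanging the pairs transposes the two factors.

5. $F=a$ with cyclic order $p,q,r,s$. Here $F_{pq,rs}=-a_{rs}\wedge a_{sp}a_{qr}\wedge a_{pq}$. Exchanging the pairs transposes the outer factors.
\end{proof}

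\subsection{Three points}
For a site $q$, let $q^+$ be a point just after $q$ on its loop. For distinct sites $p,q,t$ on one gate, put
$$F_{pqt}=F_{pq,\,tq^+}.$$

\begin{lemma}\label{three}
Suppose that the set $\{p,q,t\}$ meets every loop of $F$. Then $F_{pqt}$ is invariant under cyclic permutations of $p,q,t$, and it is equal to
\begin{align*}
{\rm(a)}\quad&-c_tb_qa_p&&\text{if } F=a\wedge b\wedge c,\ p\in a,\ q\in b,\ t\in c;\\
{\rm(b)}\quad&a_{pq}\wedge a_{qp}b_t&&\text{if } F=a\wedge b,\ p,q\in a,\ t\in b;\\
{\rm(c)}\quad&a_{pq}\wedge a_{qt}\wedge a_{tp}&&\text{if } F=a \text{ with cyclic order } p,q,t;\\
{\rm(d)}\quad&a_{tq}a_{pt}a_{qp}&&\text{if } F=a \text{ with cyclic order } p,t,q.
\end{align*}
\end{lemma}

\begin{proof}
In these four cases, $F_{pq}$ is respectively
$$-c\wedge a_pb_q,\qquad -b\wedge a_{qp}\wedge a_{pq},\qquad -a_{qp}\wedge a_{pq},\qquad a_{pq}\wedge a_{qp}.$$
The point $q^+$ lies at the start of $b_q$ in the first case and at the start of $a_{qp}$ in the others. Reconnecting at $t,q^+$ by \eqref{rule} gives the stated values.

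Up to reordering the loops and cyclically permuting $p,q,t$, the four cases are exhaustive. In (a), (c), (d), both the hypothesis and the value are cyclically symmetric. In (b), we have $F_{qt}=a_{qp}a_{pq}b_t$ and $F_{tp}=-b_ta_{pq}a_{qp}$. Splitting these loops at $p,t^+$ and at $q,p^+$ respectively, we get
$$F_{qtp}=a_{pq}\wedge b_ta_{qp},\qquad F_{tpq}=-a_{qp}b_t\wedge a_{pq}.$$
Both are equal to $F_{pqt}$.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{proof}

\subsection{Reconnecting twice}
Let $F$ be a generic family of at most three loops. For a site $p$ on a gate, let $p^*$ be obtained by sliding $p$ along its loop slightly out of~$\Sigma'$. Thus $p^*$ comes just before $p$ if $\eps_p=1$, and just after $p$ if $\eps_p=-1$. For a site at a double point, put $p^*=p$.

If a chord $\{p,q\}$ lies on a gate, we form $F_{p^*q^*}$ using connecting paths outside~$\Sigma'$. This does not alter $F$ in~$\Sigma'$, so the new family is generic and has the same chords with the same weights. If the chord lies at a double point, then $F_{p^*q^*}$ is obtained by smoothing that point. It is generic and keeps all the other chords with their weights. Define
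\begin{equation}\label{Phi}
\Phi(F)=\sum w(p,q)\,w(r,s)\,\cl{F_{p^*q^*,\,rs}}\ \in\ M\oplus M^{\otimes2}\oplus M^{\otimes3}.
\end{equation}
The sum runs over the ordered pairs of chords $\{p,q\},\{r,s\}$ that connect $F$, where the two chords may coincide only if they lie on a gate. No summand depends on the order of the points within a chord.

\begin{lemma}\label{defects}
Let $x=\cl a$, $y=\cl b$, $z=\cl c$. Then
\begin{enumerate}
\item[(i)] $\Phi(a\wedge b\wedge c)=J(x,y,z)$;
\item[(ii)] $\Phi(a)=j_\nu(x)+\beta$, where $\beta\in M$ and $2\beta=([-,-]\circ\nu)(x)$;
\item[(iii)] $\Phi(a\wedge b)=\partial\nu(x\otimes y)$ modulo $N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Compare \eqref{rule} with \eqref{br} and \eqref{cobr}. The weighted sum over the chords joining the first two loops of a generic family replaces these loops by their bracket. The weighted sum over the chords of the first loop replaces it by its cobracket. We apply this to $F$ and then to the generic families $F_{p^*q^*}$. Inside a bracket or a cobracket we need not distinguish $\cl{\,\cdot\,}$ from $\cl{\,\cdot\,}_0$.

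(i) If the first chord joins $a$ to $b$, then the second joins the resulting loop to~$c$. These pairs give $[[x,y],z]$. The other two terms of $J$ arise in the same way from $F=b\wedge c\wedge a=c\wedge a\wedge b$.

(ii) The first chord splits $a$ into $a'\wedge a''$. Put $x'=\cl{a'}_0$ and $x''=\cl{a''}_0$, so that $\nu(x)$ is the weighted sum of the tensors $x'\wedge x''$. By \eqref{wedge}, the second chords lying on $a'$ or on $a''$ give
$$C\big(\nu(x')\otimes x''-\nu(x'')\otimes x'\big)=C(\nu\otimes\id)(x'\wedge x'').$$
Those joining $a'$ to $a''$ give $[x',x'']$, and twice this element is the image of $x'\wedge x''$ under the bracket.

(iii) If the first chord joins $a$ to $b$, then the second is arbitrary, and these pairs give $\nu([x,y])$. A first chord lying on $a$ produces
$$a'\wedge a''\wedge b=b\wedge a'\wedge a''=-b\wedge a''\wedge a',$$
and the second chord must join $b$ to $a'$ or to~$a''$. Modulo $N$, this gives
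$$[y,x']\wedge x''-[y,x'']\wedge x'=\ad_y(x'\wedge x''),$$
with weighted sum $\ad_y\nu(x)$. Since $F=-b\wedge a$, the first chords lying on $b$ give $-\ad_x\nu(y)$.
\end{proof}

\subsection{The main formula}
A \emph{cyclic triple} is an ordered triple of distinct sites on one gate, considered up to cyclic permutation.

\begin{propo}\label{key}
For any generic family $F$ of at most three loops,
\begin{equation}\label{formula}
\Phi(F)=\sum_{(p,q,t)}\eps_p\eps_q\eps_t\,\cl{F_{pqt}}+\sum_{\{p,q\}}\frac{\eps_p+\eps_q}{2}\,\cl F.
\end{equation}
The first sum runs over the cyclic triples meeting every loop of $F$. The second runs over the chords on gates meeting every loop of $F$; its coefficients are integers.
\end{propo}

\begin{proof}
We sort the terms of \eqref{Phi} by the number of sites common to the two chords.

\emph{No common site.} Sliding $p^*,q^*$ back to $p,q$ does not change the term. By Lemma~\ref{four}, it cancels the term with the two chords in the opposite order. Since a site at a double point belongs to only one chord, all the remaining terms come from the gates.

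\emph{One common site.} Write the first chord as $\{p,q\}$ and the second as $\{t,q\}$. These terms are indexed by the ordered triples $p,q,t$ of distinct sites on a gate that meet every loop. The coefficient is
$$w(p,q)\,w(t,q)=\theta(p,q)\,\theta(t,q)\,\eps_p\eps_t,$$
which is symmetric in $p$ and~$t$. If $\eps_q=1$, then $q^*$ precedes $q$, and the resulting family is $F_{pq,\,tq^+}=F_{pqt}$. If $\eps_q=-1$, then by Lemma~\ref{four} it is
$$F_{pq^+,\,tq}=-F_{tq,\,pq^+}=-F_{tqp}.$$
Exchanging the names of $p$ and $t$ in the latter terms, we obtain the total
$$\sum_{p,q,t}\theta(p,q)\,\theta(t,q)\,\eps_p\eps_q\eps_t\,\cl{F_{pqt}}.$$
By Lemma~\ref{three}, the expression $\eps_p\eps_q\eps_t\cl{F_{pqt}}$ depends only on the cyclic triple. The factor $\theta(p,q)\theta(t,q)$ is $-1$ if $q$ lies between $p$ and $t$ on the gate, and is $1$ otherwise. Its sum over the three rotations of a triple is therefore $1-1+1=1$. This gives the first sum in \eqref{formula}.

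\emph{Two common sites.} Both chords are $\{p,q\}$, and the coefficient is $w(p,q)^2=1$. If $\eps_p=\eps_q=1$, we get $F_{pq,\,p^+q^+}$. By \eqref{rule}, this is $F$ both for $F=a$ and for $F=a\wedge b$. If $\eps_p=\eps_q=-1$, we get $F_{p^+q^+,\,pq}$, which is $-F$ by Lemma~\ref{four}. If the signs are opposite, then the short arcs between $p,p^*$ and between $q,q^*$ close up into a contractible loop. The family has at least one more loop, so the term is zero. This gives the second sum.
\end{proof}

\subsection{Proof of the theorem}
By linearity, it suffices to verify the three identities on classes $x=\cl a$, $y=\cl b$, $z=\cl c$ represented by a generic family. Lemma~\ref{defects} identifies the left-hand side of \eqref{formula}, and Lemma~\ref{three} evaluates the right-hand side.

(i) Let $F=a\wedge b\wedge c$. The second sum in \eqref{formula} is empty. Sites $p\in a$, $q\in b$, $t\in c$ on one gate form two cyclic triples. We have $F_{pqt}=-c_tb_qa_p$ and, since $F=-c\wedge b\wedge a$, also $F_{tqp}=a_pb_qc_t$. Hence $J(x,y,z)=\mu(x,y,z)-\mu(z,y,x)$.

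(ii) Let $F=a$. The component of \eqref{formula} in $M^{\otimes3}$ reads
$$j_\nu(x)=\sum\eps_p\eps_q\eps_t\,\cl{a_{pq}}_0\wedge\cl{a_{qt}}_0\wedge\cl{a_{tp}}_0,$$
where the sum runs over the cyclic triples ordered as on~$a$. Each of them occurs in \eqref{gamma} with its three rotations. By \eqref{wedge}, the sum is $E\gamma(x)$.

(iii) Let $F=a\wedge b=-b\wedge a$. Then \eqref{formula} gives, modulo $N$,
\begin{align*}
2\,\partial\nu(x\otimes y)&=2\sum_{p,q\in a,\,t\in b}\eps_p\eps_q\eps_t\,\cl{a_{pq}}_0\wedge\cl{a_{qp}b_t}_0+\sum_{p\in a,\,t\in b}\eps_t\,\cl a_0\wedge\cl b_0\\
&\quad-2\sum_{p,q\in b,\,t\in a}\eps_p\eps_q\eps_t\,\cl{b_{pq}}_0\wedge\cl{b_{qp}a_t}_0-\sum_{p\in b,\,t\in a}\eps_t\,\cl b_0\wedge\cl a_0,
\end{align*}
with the same summation convention as in \eqref{zeta}. The first line of the right-hand side is $\overline P\zeta(x\otimes y)$, and the second is $-\overline P\zeta(y\otimes x)$. Their sum is $\overline P\zeta\overline P(x\otimes y)=\delta(\zeta)(x\otimes y)$. \qed

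\subsection{Remark}
For $F=a$, the component of \eqref{formula} in $M$ was not needed above. By Lemmas~\ref{defects}(ii) and~\ref{three}(d), it gives
$$([-,-]\circ\nu)(\cl a)=2\sum_{(p,q,t)}\eps_p\eps_q\eps_t\,\cl{a_{tp}a_{qt}a_{pq}}+\sum_{\{p,q\}}(\eps_p+\eps_q)\,\cl a.$$
Here $(p,q,t)$ runs over the cyclic triples ordered as on~$a$, and $\{p,q\}$ runs over the chords of $a$ on the gates. Thus the defect of involutivity is also computed by the gates. It vanishes for loops in $\Int(\Sigma')$, in agreement with the theorem of M.~Chas \cite{Ch}.

\end{document}
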